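\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Rho-invariants, spectral gaps and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
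\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated group. We ask what can be said about the signature rho-invariants of a closed $(4k-1)$-manifold, $k\ge2$, if the middle-degree Laplacian of a $\Gamma$-covering is invertible. The answer has three parts.
\begin{itemize}
\item For every $\Gamma$, the Atiyah--Patodi--Singer rho-invariants are rational. On representations of bounded dimension they are a rational multiple of the signature function of a hermitian matrix over $\ZZ\Gamma$. No hypothesis on the Baum--Connes map of $\Gamma$ is needed.
\item If $\Gamma$ is not amenable, there is no other restriction: every such signature function occurs. The $L^2$-rho invariant can be prescribed independently. It can be any integer, and more generally four times any value of the trace on $K_0(C^*_r\Gamma)$.
\item The gap forces the rho-invariants to vanish if and only if $\Gamma$ is torsion-free and amenable.
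\end{itemize}
The examples can be chosen $L^2$-invisible whenever $\Gamma$ is the fundamental group of an $L^2$-invisible manifold. They disprove a vanishing statement for such manifolds made in a remark of Piazza and Schick. We prove a corrected statement, and show that it fails for groups with a non-trivial Kazhdan subgroup.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Fix an integer $k\ge 2$ and a finitely generated group $\Gamma$. We consider pairs $(M,u)$, where $M$ is a closed oriented Riemannian manifold of dimension $4k-1$ and $u\colon M\to B\Gamma$ is continuous. The associated $\Gamma$-covering is denoted by $\tilde M$. We write $C^*\Gamma$ and $C^*_r\Gamma$ for the maximal and the reduced group $C^*$-algebra, $\tau$ for the canonical trace, and $\varepsilon$ for the trivial representation.

\begin{definition}\label{def:gap}
The pair $(M,u)$ \emph{has a gap} if the Laplacian on square integrable $(2k-1)$-forms of $\tilde M$ is invertible. It is \emph{$L^2$-invisible} if the Laplacian of $\tilde M$ is invertible in all degrees. It \emph{has a universal gap} if the Laplacian on $(2k-1)$-forms of $M$ with coefficients in $\tilde M\times_\Gamma C^*\Gamma$ is invertible.
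\end{definition}

Answering a question of Lott \cite{Lott}, Farber and Weinberger \cite{FW} constructed $L^2$-invisible manifolds with fundamental group $F\times F\times F$, where $F$ is free of rank two. Higson, Roe and Schick \cite{HRS} did the same for every finitely presented group with $H_p(\Gamma;\ell^2\Gamma)=0$ for $p\le2$. This condition on unreduced homology is also necessary.

A gap plays for the signature operator the role that positive scalar curvature plays for the spin Dirac operator: it is a geometric reason for an index class to vanish. Piazza and Schick \cite{PS} proved that the rho-invariants of a spin manifold of positive scalar curvature are zero if $\Gamma$ is torsion-free and the maximal Baum--Connes map $K_*(B\Gamma)\to K_*(C^*\Gamma)$ is bijective. Under the same assumptions they gave a new proof of Keswani's theorem \cite{Kes} on homotopy invariance. The last remark of \cite[Section 12]{PS} asserts that these assumptions also force the signature rho-invariants of $L^2$-invisible manifolds to vanish. We shall see that this is not so, and we determine what is true instead.

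\subsection{Atiyah--Patodi--Singer rho invariant}

Let $D$ be the signature operator of $M$, acting on forms of all degrees as in \cite[Appendix B]{PS}. For a finite dimensional unitary representation $\lambda$ of $\Gamma$ put
\[
\rho_\lambda(M):=-\tfrac12\bigl(\eta(D_\lambda)-\dim\lambda\cdot\eta(D)\bigr).
\]
The factor is chosen so that the signature formula \eqref{eq:defect} below contains no constants. Let $\Rep_d(\Gamma)$ be the set of unitary representations of dimension at most $d$.

\begin{definition}
The \emph{signature function} of a hermitian matrix $B$ over $\QQ\Gamma$ is
\[
s_B(\lambda):=\sgn\lambda(B)-\dim\lambda\cdot\sgn\varepsilon(B).
\]
No invertibility is required of $B$; zero eigenvalues are ignored.
\end{definition}

Our first theorem identifies, up to rational multiples, the rho-invariants of manifolds with a gap for every non-amenable group.

\begin{theorem}\label{theo:APS}
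Let $d\ge1$.
\begin{enumerate}
\item If $(M,u)$ has a gap, then there are an integer $m\ge1$ and a hermitian matrix $B$ over $\ZZ\Gamma$ such that
\[
m\,\rho_\lambda(M)=s_B(\lambda)\qquad\text{for all }\lambda\in\Rep_d(\Gamma).
\]
In particular, all Atiyah--Patodi--Singer rho-invariants of $M$ are rational.
\item Assume that $\Gamma$ is not amenable, and let $B$ be any hermitian matrix over $\ZZ\Gamma$. Then there is a pair $(M,u)$ with a gap such that
\[
\rho_\lambda(M)=s_B(\lambda)\qquad\text{for all }\lambda\in\Rep_d(\Gamma).
\]
If $\Gamma$ is finitely presented, $\tilde M$ can be taken to be the universal covering. If in addition $H_p(\Gamma;\ell^2\Gamma)=0$ for $p\le 2$, it can also be taken to be $L^2$-invisible.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier results to part (1) are Weinberger's theorem that the rho-invariants of homotopy equivalent manifolds differ by rational numbers \cite{Wei}, and its counterpart for positive scalar curvature; see Higson and Roe \cite{HR}. In those situations the hypothesis passes to all quotients of $\Gamma$, in particular to the linear group $\lambda(\Gamma)$. A gap does not pass to quotients. We get around this with an argument from the work of Antonini, Azzali and Skandalis \cite{AAS}.
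\end{remark}

\subsection{$L^2$-rho invariant}

With the same normalization, the invariant of Cheeger and Gromov is
\[
\rho_{(2)}(M):=-\tfrac12\bigl(\eta_{(2)}(\tilde D)-\eta(D)\bigr).
\]
Let $\Lambda_\Gamma:=\tau(K_0(C^*_r\Gamma))$. This is a subgroup of $\RR$ which contains $\ZZ$.

\begin{theorem}\label{theo:L2}
\begin{enumerate}
\item Assume that the assembly map $K_*(B\Gamma)\to K_*(C^*_r\Gamma)$ is rationally injective. If $(M,u)$ has a gap, then $m\rho_{(2)}(M)\in\Lambda_\Gamma$ for some $m\ge1$.
\item Assume that $\Gamma$ is not amenable, and let $a\in\ZZ+4\Lambda_\Gamma$. In each case of Theorem \ref{theo:APS}(2) one can arrange, in addition, that $\rho_{(2)}(M)=a$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:irrational}
Suppose that $G$ is finitely generated and that $C^*_rG$ contains a projection of irrational trace. Then for $\Gamma=G\times F$ there is a pair $(M,u)$ with a gap whose $L^2$-rho invariant is irrational, although all its Atiyah--Patodi--Singer rho-invariants are rational.
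\end{corollary}

Such a group $G$ is constructed in the preprint \cite{OAI}. Nothing else below depends on that construction.

\subsection{Vanishing results}

\begin{theorem}\label{theo:vanishing}
\begin{enumerate}
\item Assume that $\Gamma$ is torsion-free and that its maximal Baum--Connes map is bijective. If $(M,u)$ has a universal gap, then $\rho_{(2)}(M)=0$ and $\rho_\lambda(M)=0$ for all $\lambda$.
\item Let $H\subset\Gamma$ be a subgroup, finite or infinite, with Kazhdan's property (T). Then there is a pair $(M,u)$ with a universal gap such that
\[
\rho_{(2)}(M)=2-\frac{2}{|H|},\qquad
\rho_\lambda(M)=2\,(\dim\lambda-\dim\lambda^H)\quad\text{for all }\lambda .
\]
Here $\lambda^H$ is the space of $H$-fixed vectors, and $1/|H|=0$ if $H$ is infinite.
\item The $L^2$-rho invariant vanishes for all pairs $(M,u)$ with a gap if and only if $\Gamma$ is torsion-free and amenable. In that case all $\rho_\lambda$ vanish for these pairs as well.
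\end{enumerate}
\end{theorem}

Part (1) is the corrected form of the remark in \cite{PS}. Part (2) shows that its hypothesis cannot be replaced by the Baum--Connes conjecture for the reduced algebra, which holds for torsion-free hyperbolic groups with property (T). For finite $H$, part (2) is in the spirit of Chang and Weinberger \cite{CW}.

\begin{remark}
These theorems settle the question about spectral gaps, but they fall short of the larger problems raised by \cite{PS}. We do not remove the Baum--Connes hypothesis from the main theorems of that paper. We also do not decide whether the maximal assembly map is always rationally injective, or whether an aspherical manifold can be $L^2$-invisible. The main theorems of \cite{PS} are not affected by our examples.
\end{remark}

\subsection{General principle of the proofs}

The restrictions are obtained by the bordism method of \cite{PS}.
\begin{enumerate}
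\item A gap provides an invertible perturbation of the signature operator with the same eta-invariants as the operator itself.
\item Hence the higher signatures vanish over every \emph{linear} quotient of $\Gamma$. Over such a quotient, a multiple of $M$ bounds up to products with trivial rho-invariants.
\item All twisted signatures of the bordism are signatures of a single matrix.
\end{enumerate}
For the converse we use that a non-amenable group has no tempered finite dimensional representation. Consequently the elements of $\QQ\Gamma$ which vanish on all of $\Rep_d(\Gamma)$ are dense in the real form of $C^*_r\Gamma$. Any hermitian matrix can therefore be made invertible over $C^*_r\Gamma$ without changing its image under any $\lambda\in\Rep_d(\Gamma)$. Wall's construction turns the new matrix into a manifold.

\subsection{Plan of the paper}

{\bf Section \ref{sec:index}} lists the results we quote. The perturbation is constructed in {\bf Section \ref{sec:stable}} and the bordism in {\bf Section \ref{sec:bordism}}. The restrictions on rho-invariants are derived in {\bf Section \ref{sec:restrictions}}. {\bf Section \ref{sec:realization}} contains the existence proofs, and {\bf Section \ref{sec:examples}} gives explicit examples.

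\section{Index theory: statement of results}\label{sec:index}

\subsection{Signature formulas}

Let $W$ be a compact oriented $4k$-manifold with a map to $B\Gamma$ and a metric of product type near the boundary. By \cite{APS}, and by \cite{LS} in the $L^2$-case (see also \cite[Section 14]{PS}),
\begin{equation}\label{eq:APS}
\sgn(W)=\int_W L-\tfrac12\eta(D_{\partial W}),
\end{equation}
\begin{equation}\label{eq:defect}
\begin{split}
\rho_\lambda(\partial W)&=\sgn_\lambda(W)-\dim\lambda\cdot\sgn(W),\\
\rho_{(2)}(\partial W)&=\sgn_{(2)}(W)-\sgn(W).
\end{split}
\end{equation}

Call a closed manifold $P$ over $B\Gamma$ \emph{negligible} if it is a finite disjoint union of Riemannian products $X_j\times Y_j$ with the following properties: $Y_j$ is simply connected, has positive dimension divisible by $4$ and has signature zero; and the map to $B\Gamma$ factors through $X_j$. The product formula for eta-invariants \cite{APS} gives $\eta(D_{P,\lambda})=0$ for every $\lambda$.

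\subsection{Perturbed operators}

Let $A$ be $C^*\Gamma$ or $C^*_r\Gamma$, and let $\D$ be $D$ twisted by $\tilde M\times_\Gamma A$. A self-adjoint $A$-linear smoothing operator $\cC$ is \emph{allowable} if $\D+\cC$ is invertible. If one exists, then $\Ind\D=0$ in $K_1(A)$, and one defines
\[
\eta_{[0]}(\D+\cC):=\frac1{\sqrt\pi}\int_0^\infty
\TR\bigl((\D+\cC)e^{-t(\D+\cC)^2}\bigr)\frac{dt}{\sqrt t}
\ \in\ A/\overline{[A,A]}.
\]
Here $\TR$ is the integral of the fibrewise trace of the kernel over the diagonal. Applying $\tau$ to $\TR(\D e^{-t\D^2})$ gives the trace that occurs in the definition of $\eta_{(2)}(\tilde D)$. If $A=C^*\Gamma$, applying the character of $\lambda$ gives the one that occurs in $\eta(D_\lambda)$; see \cite[Appendices C--E]{PS}.

\begin{theorem}[Piazza--Schick]\label{theo:PS}
\begin{enumerate}
\item {\rm\cite[Section 3]{PS}} For $W$ as above and an allowable $\cC$ on $\partial W$, there is an index class in $K_0(A)$ whose canonical trace is
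\[
\int_WL-\tfrac12\tau\bigl(\eta_{[0]}(\D_{\partial W}+\cC)\bigr).
\]
\item {\rm\cite[Section 6]{PS}} A negligible manifold of odd dimension has an allowable $\cC$ with $\eta_{[0]}(\D+\cC)=0$.
\item {\rm\cite[Sections 4 and 7]{PS}} Let $A=C^*\Gamma$. If $\Gamma$ is torsion-free and its maximal Baum--Connes map is bijective, then $\eta_{[0]}(\D+\cC)$ is a scalar multiple of $[1]$ for every allowable $\cC$.
\end{enumerate}
\end{theorem}

We also need the following theorem of Guentner, Higson and Weinberger \cite{GHW}, which builds on \cite{STY}.

\begin{theorem}\label{theo:GHW}
For a countable subgroup of $GL_N(\CC)$, the reduced Baum--Connes map is injective with every separable coefficient algebra.
\end{theorem}

\subsection{Gaps and homology}

Let $V$ be a unitary representation of $\Gamma$ on a Hilbert space. Homology with coefficients in $V$ always means ordinary, unreduced homology with local coefficients.

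\begin{lemma}\label{lem:homology}
The $V$-twisted Laplacian on $(2k-1)$-forms is invertible if and only if $H_{2k-1}(M;V)=H_{2k}(M;V)=0$. It is invertible in all degrees if and only if $H_*(M;V)=0$.
\end{lemma}

\begin{proof}
The $V$-valued forms $\omega$ with $\omega$ and $d\omega$ locally in $L^2$ form a fine resolution of the sheaf of flat sections. So the $L^2$-de Rham complex computes $H^p(M;V)\cong H_{4k-1-p}(M;V)$. If $\Delta_p$ is invertible, then $H^p=0$. If $H^p=H^{p+1}=0$, both adjacent differentials have closed range and there are no harmonic $p$-forms, so $\Delta_p$ is invertible. Finally, the Hodge star conjugates $\Delta_{2k-1}$ to $\Delta_{2k}$.
\end{proof}

A gap corresponds to $V=\ell^2\Gamma$. A universal gap corresponds to a faithful representation $V$ of $C^*\Gamma$.

\section{From a gap to stable eta-invariants}\label{sec:stable}

The symmetry used in the next proof also underlies the symmetric spectral sections of Leichtnam and Piazza \cite{LP}.

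\begin{lemma}\label{lem:perturbation}
Suppose that $(M,u)$ has a gap and $A=C^*_r\Gamma$, or that it has a universal gap and $A=C^*\Gamma$. Then there is an allowable $\cC$ such that
\[
\TR\bigl((\D+\cC)e^{-t(\D+\cC)^2}\bigr)=\TR\bigl(\D e^{-t\D^2}\bigr)
\qquad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
Write $\Delta=\D^2$, and choose $c>0$ with $\Delta\ge c$ in the two middle degrees $2k-1$ and $2k$. Choose a real function $f\in C_c^\infty(-c,c)$ with $f(0)=1$. Then $f(\Delta)$ is smoothing, preserves degrees, and is zero in the middle degrees. Let $\sigma$ be $+1$ in degrees $\le 2k-1$ and $-1$ in degrees $\ge2k$. Put $\cC:=\sigma f(\Delta)$.

The operator $\D$ maps degree $p$ to degrees $4k-2-p$ and $4k-p$. Hence $\D\sigma+\sigma\D$ vanishes outside the middle degrees, and
\[
\D\cC+\cC\D=(\D\sigma+\sigma\D)f(\Delta)=0.
\]
It follows that $(\D+\cC)^2=\Delta+f(\Delta)^2$. This is invertible, because $x+f(x)^2$ has a positive lower bound on $[0,\infty)$. Moreover,
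\[
(\D+\cC)e^{-t(\D+\cC)^2}-\D e^{-t\D^2}=\D\,g_t(\Delta)+\sigma\,h_t(\Delta),
\]
where $g_t(x)=e^{-tx}(e^{-tf(x)^2}-1)$ and $h_t(x)=f(x)e^{-t(x+f(x)^2)}$.

The operator $g_t(\Delta)$ is zero in the middle degrees, and these are the only degrees in which $\D$ has a degree-preserving component. So the first summand has fibrewise trace zero. The Hodge star is a bundle map which commutes with $\Delta$ and anticommutes with $\sigma$. So the second summand has fibrewise trace zero as well.
\end{proof}

\section{Linear quotients and bordism}\label{sec:bordism}

\subsection{Vanishing of higher signatures}

For a map $v\colon M\to BQ$ put $L(M,v):=v_*(L(M)\cap[M])\in H_*(BQ;\QQ)$.

\begin{proposition}\label{prop:linear}
Let $(M,u)$ have a gap, and let $q\colon\Gamma\to Q$ be a homomorphism to a subgroup of $GL_N(\CC)$. Then $L(M,v)=0$ for $v=Bq\circ u$.
\end{proposition}

\begin{proof}
We may assume that $M$ is connected. Replacing $\Gamma$ and $Q$ by the images of $\pi_1(M)$ replaces $\tilde M$ by one of its components, so the gap persists. Now $Q$ is finitely generated, and by Selberg's lemma it has a torsion-free subgroup $Q'$ of finite index. The manifold $M'=\tilde M/q^{-1}(Q')$ has a gap with respect to the same covering $\tilde M$. Its class in $H_*(BQ';\QQ)$ maps to $[Q:Q']\,L(M,v)$. We may therefore assume that $Q$ is torsion-free.

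Let $\cM$ be the group von Neumann algebra of $\Gamma*F$. It is a factor of type II$_1$, so $K_0(\cM)=\RR$ and $K_1(\cM)=0$. By Fell's absorption principle, $g\mapsto q(g)\otimes g$ extends to a homomorphism
\[
\delta\colon C^*_r\Gamma\longrightarrow C^*_rQ\otimes_{\min}\cM .
\]
The class $\delta_*\Ind\D$ is the index of $D$ twisted by $v^*\mathcal L_Q\otimes\mathcal V$. Here $\mathcal L_Q$ is the Mishchenko bundle of $Q$, and $\mathcal V=\tilde M\times_\Gamma\cM$.

The Chern character identifies $K_0(C(M)\otimes\cM)=K^0(M)\otimes\RR$ with $H^{\mathrm{ev}}(M;\RR)$, and it can be computed from the curvature of a connection \cite{Sch}. The flat bundle $\mathcal V$ therefore has the same class as the trivial bundle $M\times\cM$. Thus $\delta_*\Ind\D$ is the image of $v_*[D]\otimes1$ under the assembly map
\[
K_1(BQ)\otimes\RR\cong K_1(BQ;\cM)\longrightarrow K_1(C^*_rQ\otimes_{\min}\cM).
\]
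This map is the direct limit of the corresponding maps for the separable subalgebras of $\cM$. Since $Q$ is torsion-free, these are Baum--Connes maps, and they are injective by Theorem \ref{theo:GHW}.

By Lemma \ref{lem:perturbation} we have $\Ind\D=0$. Hence $v_*[D]$ is a torsion class. In each degree, its Chern character is a non-zero multiple of the corresponding component of $L(M,v)$.
\end{proof}

The next lemma is the topological content of \cite[Section 5]{PS}.

\begin{lemma}\label{lem:bordism}
Let $Q$ be a group and $v\colon M\to BQ$ a map with $L(M,v)=0$. Then there are $m\ge1$, a negligible manifold $P$ over $BQ$, and a bordism $W$ over $BQ$ with $\partial W=mM\sqcup(-P)$.
\end{lemma}

\begin{proof}
Choose closed oriented manifolds $v_j\colon X_j\to BQ$ whose fundamental classes form a basis of $H_*(BQ;\QQ)$. They form a basis of $\Omega^{SO}_*(BQ)\otimes\QQ$ over $\Omega^{SO}_*\otimes\QQ$. So for some $m\ge1$ the manifold $mM$ is bordant to a finite union $\bigsqcup X_j\times Y_j$, with $\dim Y_j$ divisible by $4$. Therefore
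\[
\sum_j\sgn(Y_j)\,L(X_j,v_j)=0.
\]
The classes $L(X_j,v_j)$ are linearly independent, because their top-degree components are. Hence $\sgn(Y_j)=0$ for all $j$. The terms with $\dim Y_j=0$ are then null-bordant. The other $Y_j$ can be made simply connected by surgery.
\end{proof}

\subsection{One quotient for all representations of bounded dimension}

\begin{lemma}\label{lem:generic}
For each $d$ there is a surjection $q\colon\Gamma\to Q$ onto a subgroup of some $U(N)$ through which every $\lambda\in\Rep_d(\Gamma)$ factors.
\end{lemma}

\begin{proof}
By adding trivial summands, it suffices to treat dimension exactly $d$. The real algebraic set $\operatorname{Hom}(\Gamma,U(d))$ is a finite union of connected real analytic submanifolds $S_1,\dots,S_l$. For $g\in\Gamma$, the set $\{\lambda\in S_i:\lambda(g)=1\}$ is either all of $S_i$, or closed and nowhere dense. By Baire's theorem some $\lambda_i\in S_i$ avoids all the sets of the second kind. Then $\ker\lambda_i\subset\ker\lambda$ for every $\lambda\in S_i$. Take $q=\lambda_1\oplus\dots\oplus\lambda_l$.
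\end{proof}

\section{Restrictions on rho-invariants}\label{sec:restrictions}

We need an equivariant version of a formula of Ranicki and Sullivan \cite{RS}.

\begin{lemma}\label{lem:matrix}
Let $W$ be a compact oriented $4k$-manifold over $BQ$. There is a square matrix $T$ over $\ZZ Q$ such that $\sgn_\lambda(W)=\sgn\lambda(T+T^*)$ for every finite dimensional unitary representation $\lambda$ of $Q$.
\end{lemma}

\begin{proof}
Triangulate $W$, order the vertices, and lift each simplex to the $Q$-covering. The coboundary on $C^{2k}(W,\partial W;\lambda)$ is then $\lambda(E)$ for a matrix $E$ over $\ZZ Q$. The Alexander--Whitney product, evaluated on the fundamental cycle, is the sesquilinear form $\lambda(R)$ for a matrix $R$ over $\ZZ Q$. Neither $E$ nor $R$ depends on $\lambda$.

On cocycles, $\lambda(R)$ is the pull-back of the hermitian intersection form on $H^{2k}(W,\partial W;\lambda)$. So $\sgn_\lambda(W)$ is the signature of $\lambda(R+R^*)$ on $\ker\lambda(E)$. Put
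\[
T=\begin{pmatrix}R&0\\E&0\end{pmatrix},\qquad\text{so that}\qquad
T+T^*=\begin{pmatrix}R+R^*&E^*\\E&0\end{pmatrix}.
\]
For the form $\lambda(T+T^*)$ on $C^{2k}\oplus C^{2k+1}$, the subspace $0\oplus C^{2k+1}$ is isotropic. Its orthogonal is $\ker\lambda(E)\oplus C^{2k+1}$. Restricting a hermitian form to the orthogonal of an isotropic subspace does not change its signature, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:APS}(1)]
Choose $q\colon\Gamma\to Q$ as in Lemma \ref{lem:generic}. Proposition \ref{prop:linear} and Lemma \ref{lem:bordism} give a bordism $W$ over $BQ$ with $\partial W=mM\sqcup(-P)$ and $P$ negligible. Lift the matrix $T$ of Lemma \ref{lem:matrix} to a matrix $\hat T$ over $\ZZ\Gamma$, and put $B=\hat T+\hat T^*$.

Each $\lambda\in\Rep_d(\Gamma)$ is a representation of $Q$, and $\rho_\lambda(P)=0$. By \eqref{eq:defect},
\[
m\rho_\lambda(M)=\sgn_\lambda(W)-\dim\lambda\cdot\sgn(W)=s_B(\lambda).\qedhere
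\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:L2}(1)]
Let $A=C^*_r\Gamma$. By Lemma \ref{lem:perturbation} the index class vanishes, so $L(M,u)=0$ by rational injectivity. Apply Lemma \ref{lem:bordism} with $Q=\Gamma$. On $\partial W=mM\sqcup(-P)$, use the perturbations given by Lemma \ref{lem:perturbation} and Theorem \ref{theo:PS}(2). Then Theorem \ref{theo:PS}(1) and formula \eqref{eq:APS} give
\[
\int_WL-\frac m2\eta_{(2)}(\tilde D)\in\Lambda_\Gamma,\qquad
\int_WL-\frac m2\eta(D)=\sgn(W)\in\ZZ .
\]
The difference of these two numbers is $m\rho_{(2)}(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:vanishing}(1)]
Let $A=C^*\Gamma$, and take $\cC$ from Lemma \ref{lem:perturbation}. By Theorem \ref{theo:PS}(3) we have $\eta_{[0]}(\D+\cC)=z\,[1]$ for some $z\in\CC$. Apply $\tau$ and the characters of finite dimensional representations. By the identity in Lemma \ref{lem:perturbation}, this gives $\eta_{(2)}(\tilde D)=z$ and $\eta(D_\lambda)=z\dim\lambda$. In particular $\eta(D)=z$, so all rho-invariants vanish.
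\end{proof}

\section{Manifolds with prescribed rho-invariants}\label{sec:realization}

\subsection{Manifolds with trivial rho-invariants}

\begin{lemma}\label{lem:base}
There is a connected pair $(N,u)$ with a universal gap, with $u$ surjective on fundamental groups, and with all rho-invariants zero. If $\Gamma$ is finitely presented, one can arrange that $\pi_1(N)=\Gamma$.

If $\Gamma$ is finitely presented and $H_p(\Gamma;\ell^2\Gamma)=0$ for $p\le2$, there is also an $L^2$-invisible $N$ with $\pi_1(N)=\Gamma$ and all rho-invariants zero.
\end{lemma}

\begin{proof}
Let $Y$ be a finite connected polyhedron of dimension at most $3$, with a surjection $\pi_1(Y)\to\Gamma$. Embed $Y$ in $\RR^{4k}$, let $U$ be a smooth regular neighbourhood, and put $N=\partial U$. The codimension of $Y$ is at least $3$, so $N$ is connected and $\pi_1(N)=\pi_1(Y)$. Since $2k>\dim Y$, the manifold $U$ has no homology in degree $2k$ with any coefficients. By \eqref{eq:defect}, all rho-invariants of $N$ vanish.

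For every unitary representation $V$, Poincar\'e duality for $(U,N)$ gives an exact sequence
\begin{equation}\label{eq:pair}
H^{4k-1-p}(Y;V)\longrightarrow H_p(N;V)\longrightarrow H_p(Y;V).
\end{equation}
First let $Y$ be a wedge of circles, or a presentation complex if $\Gamma$ is finitely presented. The outer terms of \eqref{eq:pair} vanish for $p=2k-1$ and $p=2k$. By Lemma \ref{lem:homology}, $N$ has a universal gap.

Under the last hypothesis, \cite{HRS} provides a finite $3$-complex $Y$ with $\pi_1(Y)=\Gamma$ and $H_*(Y;\ell^2\Gamma)=0$. An exact complex of Hilbert spaces is contractible, so $H^*(Y;\ell^2\Gamma)=0$ as well. By \eqref{eq:pair}, $N$ is $L^2$-invisible.
\end{proof}

\subsection{Surgery along a hermitian matrix}

For a hermitian matrix $B$ over $\QQ\Gamma$, let $\sgn_{(2)}B$ be the von Neumann dimension of its positive spectral subspace minus that of its negative one, in the regular representation.

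\begin{proposition}\label{prop:Wall}
Let $(N,u)$ be connected, with $u$ surjective on fundamental groups. Let $B$ be a hermitian matrix over $\QQ\Gamma$. Then there is a manifold $N_B$ over $B\Gamma$, with the same fundamental group as $N$, such that
\begin{align*}
\rho_\lambda(N_B)&=\rho_\lambda(N)+s_B(\lambda)\quad\text{for all }\lambda,\\
\rho_{(2)}(N_B)&=\rho_{(2)}(N)+\sgn_{(2)}B-\sgn\varepsilon(B).
\end{align*}
Moreover, $H_*(N_B;V)\cong H_*(N;V)$ for every unitary representation $V$ in which $B$ is invertible.
\end{proposition}

\begin{proof}
After multiplying $B$ by a positive integer, we can write $B=T+T^*$ with $T$ an $r\times r$ matrix over $\ZZ\Gamma$. Lift $T$ to a matrix $\hat T$ over $\ZZ\pi_1(N)$.

We use the construction in the proof of \cite[Theorem 5.8]{Wall}. It does not need the matrix to be invertible; compare \cite{LS} and \cite[Section 15]{PS}. It attaches $r$ handles of index $2k$ to $N\times[0,1]$ along null-homotopic framed spheres. The result is a bordism $W\simeq N\vee\bigvee_{i=1}^rS^{2k}$ in which the new spheres have intersection matrix $\hat T+\hat T^*$. Write $\partial W=N_B\sqcup(-N)$. Since $W$ also arises from $N_B$ by attaching handles of index $2k\ge4$, the manifolds $N$, $W$ and $N_B$ have the same fundamental group.

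We have $H_{2k}(W;V)=H_{2k}(N;V)\oplus V^r$. The first summand comes from the boundary, so it lies in the radical of the intersection form. On the second summand the form is given by $B$. Formula \eqref{eq:defect} now gives the rho-invariants.

The homology of $(W,N_B)$ is concentrated in degree $2k$, where it equals $H^{2k}(W,N;V)=V^r$. The map $H_{2k}(W;V)\to H_{2k}(W,N_B;V)$ is given by $B$ on the summand $V^r$. If $B$ is invertible in $V$, this map is onto and its kernel is isomorphic to $H_{2k}(N;V)$. The last assertion follows from the exact sequence of the pair.
\end{proof}

\subsection{Small representations of non-amenable groups}

Complex conjugation of coefficients is an isometry of $C^*_r\Gamma$. Its fixed algebra $C^*_{r,\RR}\Gamma$ is the closure of $\RR\Gamma$. Let $I_d\subset\QQ\Gamma$ be the $*$-ideal of elements $x$ with $\lambda(x)=0$ for all $\lambda\in\Rep_d(\Gamma)$.

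\begin{lemma}\label{lem:dense}
If $\Gamma$ is not amenable, then $I_d$ is dense in $C^*_{r,\RR}\Gamma$.
\end{lemma}

\begin{proof}
By the Amitsur--Levitzki theorem, the standard polynomial
\[
\mathrm{St}(x_1,\dots,x_{2d})=\sum_{\pi\in S_{2d}}\operatorname{sign}(\pi)\,x_{\pi(1)}\cdots x_{\pi(2d)}
\]
vanishes on matrices of size at most $d$. So its values on group elements lie in $I_d$. Let $J$ be the closure of the complex span of $I_d$ in $C^*_r\Gamma$. By multilinearity and continuity, $\mathrm{St}$ vanishes identically on $C^*_r\Gamma/J$.

Suppose that this quotient is non-zero, and let $\beta$ be an irreducible representation of it. If $\dim\beta>d$, then Kadison's transitivity theorem makes $M_{d+1}(\CC)$ a quotient of a subalgebra. This is impossible, since $M_{d+1}(\CC)$ satisfies no polynomial identity of degree less than $2d+2$.

Thus $\beta$ is a finite dimensional representation weakly contained in the regular one. The same then holds for $\beta\otimes\bar\beta$, which contains the trivial representation. Hence $\Gamma$ is amenable, contrary to our assumption.

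So $J=C^*_r\Gamma$. Taking real parts shows that the real span of $I_d$ is dense in $C^*_{r,\RR}\Gamma$, and $I_d$ is dense in its real span.
\end{proof}

\begin{lemma}\label{lem:values}
Let $\Gamma$ be non-amenable and let $b\in\ZZ+4\Lambda_\Gamma$. Then there is a hermitian matrix $E$ over $I_d$ which is invertible over $C^*_r\Gamma$ and has $\sgn_{(2)}E=b$.
\end{lemma}

\begin{proof}
Taking direct sums and negatives shows that the values which occur form a group. Let $S$ be a self-adjoint unitary matrix over $C^*_{r,\RR}\Gamma$. By Lemma \ref{lem:dense} there is a hermitian matrix $E$ over $I_d$ with $\|E-S\|<1$. The segment from $E$ to $S$ consists of invertible matrices, so $\sgn_{(2)}E=\tau(S)$. The choice $S=1$ gives the value $1$.

Now let $p\in M_r(C^*_r\Gamma)$ be a projection, and write $p=x+iy$ with $x,y\in M_r(C^*_{r,\RR}\Gamma)$. The real matrix
\[
p_\RR=\begin{pmatrix}x&-y\\y&x\end{pmatrix}
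\]
is unitarily equivalent to $p\oplus\bar p$. It is therefore a projection of trace $2\tau(p)$. The choice $S=2p_\RR-1$ gives the value $4\tau(p)-2r$.
\end{proof}

\subsection{Proof of the existence statements}

\begin{proof}[Proof of Theorems \ref{theo:APS}(2) and \ref{theo:L2}(2)]
Let $B$ have size $r\times r$, and let $a\in\ZZ+4\Lambda_\Gamma$. By Lemma \ref{lem:dense} there is a hermitian matrix $E_1$ over $I_d$ with $\|B+E_1-1\|<1$ in the reduced norm. Then $B+E_1$ is positive and invertible over $C^*_r\Gamma$. By Lemma \ref{lem:values} there is a hermitian matrix $E_2$ over $I_d$, invertible over $C^*_r\Gamma$, with
\[
\sgn_{(2)}E_2=a-r+\sgn\varepsilon(B).
\]

Put $B'=(B+E_1)\oplus E_2$. This matrix is invertible over $C^*_r\Gamma$. For every $\lambda\in\Rep_d(\Gamma)$, including $\lambda=\varepsilon$, we have $\lambda(B')=\lambda(B)\oplus0$. Hence
\[
s_{B'}=s_B\ \text{ on }\Rep_d(\Gamma),\qquad
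\sgn_{(2)}B'-\sgn\varepsilon(B')=a .
\]

Let $N$ be one of the manifolds of Lemma \ref{lem:base}, and put $M=N_{B'}$. By Proposition \ref{prop:Wall}, $M$ has the required rho-invariants. It also has the same fundamental group and the same $\ell^2\Gamma$-homology as $N$. By Lemma \ref{lem:homology} it has a gap, and it is $L^2$-invisible if $N$ is.
\end{proof}

Corollary \ref{cor:irrational} follows from this and Theorem \ref{theo:APS}(1), because $G\times F$ is not amenable and $\Lambda_G\subset\Lambda_{G\times F}$.

\begin{proof}[Proof of Theorem \ref{theo:vanishing}(2)]
Let $\mu\in\QQ H$ be the average over a finite symmetric generating set of $H$ which contains the identity. By property (T), the powers $\mu^j$ converge in $C^*\Gamma$ to a projection $p_H$. In each unitary representation, $p_H$ is the projection onto the $H$-fixed vectors. In particular $\tau(p_H)=1/|H|$.

Choose $j$ with $\|\mu^j-p_H\|<1/2$, and put $B=1-2\mu^j$. Then $B$ is invertible in $C^*\Gamma$ and has the same signatures as $1-2p_H$:
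\[
\sgn\lambda(B)=\dim\lambda-2\dim\lambda^H,\quad
\sgn\varepsilon(B)=-1,\quad
\sgn_{(2)}B=1-\frac2{|H|}.
\]
Take $N$ with a universal gap from Lemma \ref{lem:base}, and put $M=N_B$. Proposition \ref{prop:Wall} and Lemma \ref{lem:homology} give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:vanishing}(3)]
Let $\Gamma$ be torsion-free and amenable. Then $C^*\Gamma=C^*_r\Gamma$, so every gap is universal. The Baum--Connes map is bijective by Higson and Kasparov \cite{HK}, and part (1) applies.

If $\Gamma$ has torsion, apply part (2) to a non-trivial finite subgroup. If $\Gamma$ is not amenable, apply Theorem \ref{theo:L2}(2) with $a=1$.
\end{proof}

\section{Examples of non-trivial rho-invariants}\label{sec:examples}

Let $\Gamma=F\times F\times F$, and let $x,y$ be free generators of the first factor. This group is torsion-free and has the Haagerup property, so its maximal Baum--Connes map is bijective \cite{HK}. It satisfies $H_p(\Gamma;\ell^2\Gamma)=0$ for $p\le2$ \cite{FW}. Let $N$ be the $L^2$-invisible manifold of Lemma \ref{lem:base}, for instance in dimension $7$.

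\begin{example}\label{ex:explicit}
Take the $1\times1$ matrix
\[
B=14-4(x+x^{-1}+y+y^{-1}).
\]
By Kesten's theorem, $x+x^{-1}+y+y^{-1}$ has reduced norm $2\sqrt3$. Hence $B\ge14-8\sqrt3>0$ in $C^*_r\Gamma$, while $\varepsilon(B)=-2$. So $N_B$ is $L^2$-invisible, has fundamental group $\Gamma$, and satisfies
\[
\rho_{(2)}(N_B)=2 .
\]
For a character $\lambda$ with $\lambda(x)=e^{i\alpha}$ and $\lambda(y)=e^{i\beta}$ we find
\[
\rho_\lambda(N_B)=
\begin{cases}
0&\text{if }\cos\alpha+\cos\beta>7/4,\\
1&\text{if }\cos\alpha+\cos\beta=7/4,\\
2&\text{if }\cos\alpha+\cos\beta<7/4 .
\end{cases}
\]
\end{example}

\begin{remark}
Example \ref{ex:explicit} contradicts the assertions about $\rho_\lambda$ and $\rho_{(2)}$ in the last remark of \cite[Section 12]{PS}. The step which does not carry over from positive scalar curvature is the comparison of perturbed and unperturbed eta-invariants. The Lichnerowicz formula gives invertibility in every unitary representation. In contrast, $L^2$-invisibility controls only the tempered ones, and for a non-amenable group these include no finite dimensional representation. The assertion about delocalized eta-invariants in the same remark involves only the reduced algebra, and our example does not contradict it.
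\end{remark}

\begin{example}
Let $S$ be a Seifert matrix of a knot $K$, and put
\[
B=(1-x)S+(1-x^{-1})S^{t}.
\]
Then $\varepsilon(B)=0$. For a character $\lambda$, the number $s_B(\lambda)$ is the Levine--Tristram signature of $K$ at $\lambda(x)$. By Theorems \ref{theo:APS}(2) and \ref{theo:L2}(2), the signature function of every knot occurs as the rho-function on characters of an $L^2$-invisible $7$-manifold with fundamental group $\Gamma$. The $L^2$-rho invariant of this manifold can be any integer.
\end{example}

{\small
\begin{thebibliography}{99}

\bibitem{AAS} P.~Antonini, S.~Azzali and G.~Skandalis, \emph{The Baum--Connes conjecture localised at the unit element of a discrete group}, Compos. Math. 156 (2020).

\bibitem{APS} M.~F.~Atiyah, V.~K.~Patodi and I.~M.~Singer, \emph{Spectral asymmetry and Riemannian geometry I, II, III}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 78 (1975), 79 (1976).

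\bibitem{CW} S.~Chang and S.~Weinberger, \emph{On invariants of Hirzebruch and Cheeger--Gromov}, Geom. Topol. 7 (2003).

\bibitem{FW} M.~Farber and S.~Weinberger, \emph{On the zero-in-the-spectrum conjecture}, Ann. of Math. 154 (2001).

\bibitem{GHW} E.~Guentner, N.~Higson and S.~Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES 101 (2005).

\bibitem{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001).

\bibitem{HR} N.~Higson and J.~Roe, \emph{$K$-homology, assembly and rigidity theorems for relative eta invariants}, Pure Appl. Math. Q. 6 (2010).

\bibitem{HRS} N.~Higson, J.~Roe and T.~Schick, \emph{Spaces with vanishing $\ell^2$-homology and their fundamental groups (after Farber and Weinberger)}, Geom. Dedicata 87 (2001).

\bibitem{Kes} N.~Keswani, \emph{Relative eta-invariants and $C^*$-algebra $K$-theory}, Topology 39 (2000).

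\bibitem{LP} E.~Leichtnam and P.~Piazza, \emph{A higher Atiyah--Patodi--Singer index theorem for the signature operator on Galois coverings}, Ann. Global Anal. Geom. 18 (2000).

\bibitem{Lott} J.~Lott, \emph{The zero-in-the-spectrum question}, Enseign. Math. 42 (1996).

\bibitem{LS} W.~L\"uck and T.~Schick, \emph{Various $L^2$-signatures and a topological $L^2$-signature theorem}, in: High-dimensional manifold topology, World Scientific, 2003.

\bibitem{OAI} OpenAI, \emph{An irrational-trace counterexample to reduced Baum--Connes}, preprint, 23 September 2026.

\bibitem{PS} P.~Piazza and T.~Schick, \emph{Bordism, rho-invariants and the Baum--Connes conjecture}, J. Noncommut. Geom. 1 (2007). Section numbers refer to the arXiv version.

\bibitem{RS} A.~Ranicki and D.~Sullivan, \emph{A semi-local combinatorial formula for the signature of a $4k$-manifold}, J. Differential Geom. 11 (1976).

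\bibitem{Sch} T.~Schick, \emph{$L^2$-index theorems, $KK$-theory, and connections}, New York J. Math. 11 (2005).

\bibitem{STY} G.~Skandalis, J.-L.~Tu and G.~Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology 41 (2002).

\bibitem{Wall} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\bibitem{Wei} S.~Weinberger, \emph{Homotopy invariance of $\eta$-invariants}, Proc. Nat. Acad. Sci. U.S.A. 85 (1988).

\end{thebibliography}
}

\end{document}
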